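# A short proof of the scaling limit to a fractionally damped wave equation, with sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke, Netz and Zendehroud derived a wave equation with damping of order 3/2 as the limit of a membrane coupled to a viscous half-space, as the horizontal viscosity $\varepsilon^2$ tends to zero. We give a short proof of their generation and convergence theorems at full strength. At each horizontal frequency, the generator is a bounded perturbation of one parameter-free ordinary differential operator. A single application of Duhamel's formula then gives both strong convergence and the error estimate. Our estimate is stronger than the original one and is sharp in $\varepsilon$.

## 1. The problem and the known result

Let $\Sigma=\mathbb R^m\times(\mathbb R/\ell\mathbb Z)^n$ with $m+n\ge1$, let $I=(-\infty,0)$, and let $\Omega=\Sigma\times I$. For $\varepsilon\ge0$ put $\Delta_\varepsilon=\varepsilon^2\Delta_x+\partial_z^2$. Writing $|_0$ for the trace at $z=0$, we consider
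$$
\ddot U=\Delta_xU-\partial_zv|_0,\quad \dot U=v|_0\quad\text{on }\Sigma,\qquad \dot v=\Delta_\varepsilon v\quad\text{in }\Omega .
$$
Unlabelled norms of functions are $L^2$ norms. The state $w=(U,V,v)$, where $V=\dot U$, lies in $H=H^1(\Sigma)\times L^2(\Sigma)\times L^2(\Omega)$. Its energy and norm are given by
$$
2E(w)=\|\nabla_xU\|^2+\|V\|^2+\|v\|^2,\qquad \|w\|_H^2=\|U\|^2+2E(w).
$$
The system reads $\dot w=A_\varepsilon w$, where
$$
\begin{aligned}
A_\varepsilon w&=(V,\ \Delta_xU-\partial_zv|_0,\ \Delta_\varepsilon v),\\
D(A_\varepsilon)&=\{w\in H^2(\Sigma)\times H^1(\Sigma)\times L^2(\Omega):\ \Delta_\varepsilon v\in L^2(\Omega),\ v|_0=V\}.
\end{aligned}
$$
We use complex scalars. Since $A_\varepsilon$ commutes with conjugation, the real case is included.

A hat denotes the unitary Fourier transform in $x$, with frequency $\xi\in\mathbb R^m\times(\frac{2\pi}{\ell}\mathbb Z)^n$. If $v$ and $\Delta_\varepsilon v$ lie in $L^2(\Omega)$, then $v\in H^2(I;H^{-2}(\Sigma))$, so both traces exist as distributions. Moreover $\hat v(\xi,\cdot)\in H^2(I)$ for almost every $\xi$, and the traces have Fourier transforms $\hat v(\xi,0)$ and $\partial_z\hat v(\xi,0)$.

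The domain above is the one in [1]. There, $v$ is required to lie in the sum (printed as a union) of
$$
\{v\in L^2:\Delta_\varepsilon v=v,\ v|_0\in H^1\}\quad\text{and}\quad\{v\in L^2:\Delta_\varepsilon v\in L^2,\ v|_0=0\}.
$$
To split our $v$ in this way, take as first summand the function with Fourier transform $\hat V(\xi)e^{z\sqrt{1+\varepsilon^2|\xi|^2}}$.

**Known result** (Mielke, Netz and Zendehroud [1, Theorem 3.1, Proposition 3.2 and Theorem 3.3]).

- Each $A_\varepsilon$ is closed and generates a $C_0$-semigroup $S_\varepsilon$ with $\|S_\varepsilon(t)\|\le1+et/2$. The energy is nonincreasing along orbits.
- The resolvent exists for $\operatorname{Re}\lambda>0$ and has norm at most $1/(\lambda-1)$ for $\lambda>1$. For $\lambda>0$ it converges strongly to that of $A_0$ as $\varepsilon\to0$.
- For all $w\in H$ and $t\ge0$, $S_\varepsilon(t)w\to S_0(t)w$. If also $\nabla_xw\in H$, then
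$$
\|S_\varepsilon(t)w-S_0(t)w\|_H\le\varepsilon\sqrt t\,(2.3+t)^2\big(\|w\|_H+\|\nabla_xw\|_H\big).\tag{1}
$$

We know of no earlier proof other than the one in [1].

## 2. What is new

Let $M_{\varepsilon,t}$ be the Fourier multiplier in $x$ with symbol $\min\{2,\varepsilon^2|\xi|^2t\}$.

**Theorem.** *For every $\varepsilon\ge0$, the operator $A_\varepsilon$ is closed and generates a $C_0$-semigroup $S_\varepsilon$ on $H$ with $\|S_\varepsilon(t)\|\le1+t$. The energy is nonincreasing along orbits. For all $w\in H$ and $t\ge0$,*
$$
\|S_\varepsilon(t)w-S_0(t)w\|_H\le(1+t)\,\|M_{\varepsilon,t}w\|_H.\tag{2}
$$
*Consequently:*

*(a) For every $w\in H$, $S_\varepsilon(t)w\to S_0(t)w$ as $\varepsilon\to0$, uniformly for bounded $t$.*

*(b) The left side of (2) is at most*
$$
\varepsilon\sqrt{2t}\,(1+t)\|\nabla_xw\|_H\quad\text{if }\nabla_xw\in H,\qquad
\varepsilon^2t\,(1+t)\|\Delta_xw\|_H\quad\text{if }\Delta_xw\in H.
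$$

*(c) If $\rho=\operatorname{Re}\lambda>0$, then $(\lambda-A_\varepsilon)^{-1}$ exists, has norm at most $\rho^{-1}+\rho^{-2}$, and converges strongly to $(\lambda-A_0)^{-1}$.*

This contains the whole known result, because
$$
1+t\le1+et/2,\qquad \sqrt2\,(1+t)\le(2.3+t)^2,\qquad \lambda^{-1}+\lambda^{-2}\le(\lambda-1)^{-1}\quad(\lambda>1).
$$
Estimate (2), the rate $\varepsilon^2$, and the sharpness proved in Section 4.1 do not appear in [1].

The main contribution is the simpler proof. The table compares the two arguments.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Generation | Lions–Magenes regularity in fractional Sobolev spaces, Dirichlet-to-Neumann operators, Lax–Milgram, separate case $\varepsilon=0$ | One explicit ODE solution and one integration by parts, for all $\varepsilon\ge0$ |
| Growth bound | Optimization over a family of weighted norms | Integration of $\dot U=V$ |
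| Strong convergence | Resolvent convergence by regularity and density, then Trotter–Kato | Duhamel's formula |
| Rate | A further energy estimate, Gronwall's lemma, two time regimes | The same Duhamel estimate |

We keep the energy identity of [1]. Fourier modes also occur in [1], in the discussion of the dispersion relation. Splitting a semigroup by frequency is a standard device; see [3] for the general theory, which we do not need.

## 3. Proof of the theorem

We use three textbook facts about $C_0$-semigroups [2, Sections II.1, II.3 and III.1].

**(F1) Lumer–Phillips.** A densely defined operator $L$ in a Hilbert space generates a contraction semigroup if $\operatorname{Re}\langle Ly,y\rangle\le0$ on its domain and $1-L$ is onto.

**(F2) Bounded perturbations.** If $G$ is a generator and $K$ is bounded, then $G+K$ is a generator and
$$
e^{t(G+K)}y-e^{tG}y=\int_0^te^{(t-s)G}Ke^{s(G+K)}y\,ds .
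$$
The operator $e^{t(G+K)}$ depends norm-continuously on $K$, uniformly for bounded $t$.

**(F3) Resolvents.** A generator $G$ is closed. If $\|e^{tG}\|\le1+t$, then $(\lambda-G)^{-1}y=\int_0^\infty e^{-\lambda t}e^{tG}y\,dt$ for $\operatorname{Re}\lambda>0$.

### Step 1. One frequency

Let $h=\mathbb C^2\times L^2(I)$ and
$$
D=\{y=(U,V,v)\in h:\ v\in H^2(I),\ v(0)=V\}.
$$
The subspace $D$ is dense, since it contains $\mathbb C\times\{0\}\times C_c^\infty(I)$ and $(0,1,e^z)$. At a frequency with $|\xi|=k$, the operator $A_\varepsilon$ becomes
$$
B_{\varepsilon,k}\,y=\underbrace{(0,\,-v'(0),\,v'')}_{Ly}+(V,\,-k^2U,\,-\varepsilon^2k^2v),\qquad y\in D.
$$
The second summand is a bounded operator on $h$, and it contains all the dependence on $\varepsilon$ and $k$.

Integration by parts and $v(0)=V$ give
$$
\langle Ly,y\rangle=-v'(0)\overline V+\int_Iv''\,\overline v\,dz=-\|v'\|^2.\tag{3}
$$
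For $y\in D$, the equation $(1-L)y=(a,b,f)$ means $U=a$, $v(0)+v'(0)=b$ and $v-v''=f$. It is solved by
$$
v(z)=\frac b2\,e^z+\frac12\int_Ie^{-|z-\zeta|}f(\zeta)\,d\zeta .
$$
Indeed, the second term lies in $H^2(\mathbb R)$ and solves $v-v''=f$ on $I$. For $z\ge0$ it is a multiple of $e^{-z}$, so it contributes nothing to $v(0)+v'(0)$.

By (F1), $L$ is a generator. By (F2), $B_{\varepsilon,k}$ generates a semigroup $T_{\varepsilon,k}$ on $h$, and $T_{\varepsilon,k}(t)y$ is jointly continuous in $(t,k,y)$.

### Step 2. The estimates

Put
$$
|y|_k^2=k^2|U|^2+|V|^2+\|v\|^2,\qquad\|y\|_k^2=|U|^2+|y|_k^2 .
$$
Each $\|\cdot\|_k$ is an equivalent norm on $h$. For $y\in D$, write $y(t)=(U(t),V(t),v(t))=T_{\varepsilon,k}(t)y$. By (3) and the cancellation of the two terms $\pm k^2\operatorname{Re}(U\overline V)$,
$$
\frac12\frac d{dt}|y(t)|_k^2=-\|v'(t)\|^2-\varepsilon^2k^2\|v(t)\|^2\le0.\tag{4}
$$
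In particular $|\dot U(t)|=|V(t)|\le|y|_k$, so $|U(t)|\le|U(0)|+t|y|_k$. Using the triangle inequality in $\mathbb R^2$, we obtain
$$
|T_{\varepsilon,k}(t)y|_k\le|y|_k,\qquad\|T_{\varepsilon,k}(t)y\|_k\le(1+t)\|y\|_k.\tag{5}
$$
By density, (5) holds for all $y\in h$.

Since $(B_{\varepsilon,k}-B_{0,k})y=-\varepsilon^2k^2(0,0,v)$, Duhamel's formula in (F2) gives
$$
T_{\varepsilon,k}(t)y-T_{0,k}(t)y=-\varepsilon^2k^2\int_0^tT_{0,k}(t-s)\,(0,0,v(s))\,ds .
$$
By (5) we have $\|v(s)\|\le\|y\|_k$, so the integrand has norm at most $(1+t)\|y\|_k$. Also by (5), the left side has norm at most $2(1+t)\|y\|_k$. Hence
$$
\|T_{\varepsilon,k}(t)y-T_{0,k}(t)y\|_k\le(1+t)\min\{2,\varepsilon^2k^2t\}\,\|y\|_k.\tag{6}
$$

### Step 3. All frequencies

Plancherel's theorem gives
$$
\|w\|_H^2=\int\|\hat w(\xi)\|_{|\xi|}^2\,d\xi,\qquad 2E(w)=\int|\hat w(\xi)|_{|\xi|}^2\,d\xi,
$$
with counting measure in the discrete directions. Define
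$$
\widehat{S_\varepsilon(t)w}(\xi)=T_{\varepsilon,|\xi|}(t)\,\hat w(\xi).
$$
The right side is measurable in $(t,\xi)$ by Step 1. By (5), $S_\varepsilon$ is a semigroup on $H$, satisfies $\|S_\varepsilon(t)\|\le1+t$, and does not increase $E$. It is strongly continuous by dominated convergence. Squaring (6) and integrating over $\xi$ gives (2).

Statement (a) follows from (2) by dominated convergence, since the right side of (2) is nondecreasing in $t$. Statement (b) follows from $\min\{2,r\}\le\sqrt{2r}$ and $\min\{2,r\}\le r$.

### Step 4. The generator is $A_\varepsilon$

Let $G$ be the generator of $S_\varepsilon$. By (F3) and Fubini's theorem, $(1-G)^{-1}$ acts at frequency $\xi$ as $(1-B_{\varepsilon,|\xi|})^{-1}$. Apply this to $w-g$, where $w,g\in H$. It shows that $w\in D(G)$ and $Gw=g$ if and only if
$$
\hat w(\xi)\in D\quad\text{and}\quad B_{\varepsilon,|\xi|}\hat w(\xi)=\hat g(\xi)\qquad\text{for almost every }\xi .
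$$
Thus $G$ is given by the same formula as $A_\varepsilon$, and $D(G)$ consists of those $w\in H$ for which
$$
\Delta_\varepsilon v\in L^2(\Omega),\qquad v|_0=V\in H^1(\Sigma),\qquad\Delta_xU-\partial_zv|_0\in L^2(\Sigma).\tag{7}
$$

The first two conditions already imply $\partial_zv|_0\in L^2(\Sigma)$. To see this, let $\phi\in H^2(I)$ and $\mu\ge1$. Integrating the derivative of $e^{\mu z}(\phi'-\mu\phi)$ gives
$$
\phi'(0)=\mu\phi(0)+\int_Ie^{\mu z}(\phi''-\mu^2\phi)\,dz .
$$
Take $\phi=\hat v(\xi,\cdot)$ and $\mu=\sqrt{1+\varepsilon^2|\xi|^2}$. Cauchy–Schwarz and Plancherel yield
$$
\big\|\partial_zv|_0\big\|\le(1+\varepsilon)\|V\|_{H^1}+\|\Delta_\varepsilon v-v\| .
$$
So the third condition in (7) can be replaced by $\Delta_xU\in L^2(\Sigma)$, that is, by $U\in H^2(\Sigma)$. Therefore $G=A_\varepsilon$.

Finally, (F3) gives closedness and the resolvent bound $\int_0^\infty e^{-\rho t}(1+t)\,dt=\rho^{-1}+\rho^{-2}$. Together with (a) and dominated convergence, it also gives strong convergence of the resolvents. This proves (c). ∎

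## 4. Two complements

The proof of the theorem does not use this section.

### 4.1. Sharpness

**Proposition 1.** *Fix $\phi\in C_c^\infty(I)$ with $\|\phi\|=1$ and put $\phi_j(z)=j^{-1/2}\phi(z/j)$. For $\psi\in L^2(\Sigma)$ let $w_j=(0,0,\psi(x)\phi_j(z))$. Then*
$$
\lim_{j\to\infty}\|S_\varepsilon(t)w_j-S_0(t)w_j\|_H=\big\|(1-e^{-\varepsilon^2|\xi|^2t})\hat\psi\big\|.
$$

*Proof.* The vector $y_j=(0,0,\phi_j)$ lies in $D$ and satisfies $(B_{\varepsilon,k}+\varepsilon^2k^2)y_j=(0,0,\phi_j'')$. Integrate the derivative of $s\mapsto e^{-\varepsilon^2k^2(t-s)}T_{\varepsilon,k}(s)y_j$ over $[0,t]$ and use (5). This gives
$$
\|T_{\varepsilon,k}(t)y_j-e^{-\varepsilon^2k^2t}y_j\|_k\le t(1+t)\,j^{-2}\|\phi''\|
$$
for all $\varepsilon,k\ge0$. Apply this bound for $\varepsilon$ and for $0$, and use Plancherel's theorem. ∎

Since $1-e^{-r}\ge r/(1+r)\ge\frac13\min\{2,r\}$, estimate (2) is sharp up to the factor $3(1+t)$.

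Now fix $t>0$. For small $\varepsilon$, choose $\psi$ with $\|\psi\|=1$ and with $\hat\psi$ supported in $1/\varepsilon\le|\xi|\le2/\varepsilon$. Then $\|w_j\|_H=1$ and $\|\nabla_xw_j\|_H\le2/\varepsilon$, while the limit in Proposition 1 is at least $1-e^{-t}$. So the convergence in (a) does not hold in operator norm, and the factor $\varepsilon$ in (1) and (b) cannot be replaced by $o(\varepsilon)$. A fixed nonconstant $\psi\in H^2(\Sigma)$ shows likewise that the factor $\varepsilon^2$ in (b) cannot be replaced by $o(\varepsilon^2)$.

### 4.2. The fractional equation and its energy

For completeness, we also recover the limit equation and its energy balance from [1, Sections 2.4 and 4]. As there, the fluid starts at rest. The elements of $D(A_0)$ with $v=0$ are exactly the vectors $(U_0,0,0)$ with $U_0\in H^2(\Sigma)$.

**Proposition 2.** *Let $U_0\in H^2(\Sigma)$ and $w(t)=(U,V,v)(t)=S_0(t)(U_0,0,0)$. Then*
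$$
\ddot U(t)+\int_0^t\frac{\ddot U(s)}{\sqrt{\pi(t-s)}}\,ds=\Delta_xU(t).
$$
*With inner products in $X=L^2(\Sigma)$,*
$$
\begin{aligned}
E(w(t))&=\frac12\|\dot U(t)\|^2+\frac12\|\nabla_xU(t)\|^2+\int_0^t\!\!\int_0^t\frac{\langle\dot U(r),\dot U(s)\rangle}{4\sqrt\pi\,(2t-r-s)^{3/2}}\,dr\,ds,\\
\frac d{dt}E(w(t))&=-\int_0^t\!\!\int_0^t\frac{\langle\ddot U(r),\ddot U(s)\rangle}{\sqrt{\pi(2t-r-s)}}\,dr\,ds .
\end{aligned}
$$

*Proof.* The initial value lies in $D(A_0)$, so $w$ is $C^1$ in $H$, and both $w$ and $\dot w$ grow at most linearly. Since $\partial_z^2v=\dot v$, the function $v$ is continuous in $H^2(I;X)$, also with at most linear growth.

Let a tilde denote the Laplace transform in $t$ at $\lambda>0$. Then $\partial_z^2\tilde v=\lambda\tilde v$, so $\tilde v=e^{\sqrt\lambda z}\tilde V$ and
$$
\partial_z\tilde v|_0=\lambda^{-1/2}\cdot\lambda\tilde V .
$$
The two factors are the transforms of $(\pi t)^{-1/2}$ and of $\dot V=\ddot U$. Uniqueness of Laplace transforms gives the equation for $U$.

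Next put $c=\sqrt{2/\pi}$. For $\eta>0$, take the unitary sine and cosine transforms
$$
a=-c\int_Iv\sin(\eta z)\,dz,\qquad b=c\int_I\partial_zv\,\cos(\eta z)\,dz,
$$
understood in the $L^2$ sense. Integration by parts gives $b=cV-\eta a$ and $\dot a=\eta b$. Since $a$ and $V$ vanish at $t=0$, it follows that
$$
a=c\eta\int_0^te^{-\eta^2(t-s)}V(s)\,ds,\qquad b=c\int_0^te^{-\eta^2(t-s)}\dot V(s)\,ds .
$$
We have $\|v\|^2=\int_0^\infty\|a\|^2\,d\eta$. The calculation in (4) gives
$$
\frac d{dt}E(w)=-\|\partial_zv\|^2=-\int_0^\infty\|b\|^2\,d\eta .
$$
Expand the squares and use, with $\tau=2t-r-s$,
$$
c^2\int_0^\infty\eta^2e^{-\tau\eta^2}\,d\eta=\frac1{2\sqrt\pi\,\tau^{3/2}},\qquad c^2\int_0^\infty e^{-\tau\eta^2}\,d\eta=\frac1{\sqrt{\pi\tau}} .
$$
Both kernels are integrable over $(r,s)\in[0,t]^2$, so Fubini's theorem applies and gives the two identities. ∎

The last computation is the classical diffusive representation of a fractional derivative [4]. Energies whose kernels depend only on $2t-r-s$ are known in viscoelasticity as Staverman–Schwarzl free energies; see [5].
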